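\documentclass[letterpaper,11pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ssr}{\operatorname{ssr}}

\title{Embedding Approximately Low Dimensional $\ell_2^2$ Metrics\\
via a Linear Map: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_1,\ldots,x_n\in\R^d$ satisfy the $\ell_2^2$ triangle inequalities, and suppose that projecting them onto some $r$-dimensional subspace retains an $\eta$ fraction of the sum of their squared distances. Rabani and Venkat proved that such points embed into $\ell_1$ with average distortion $O_\eta(\sqrt r)$, using a version of the chaining argument of Arora, Rao and Vazirani. We give an elementary proof, with the explicit bound $\sqrt r/\eta$. It uses one linear map into $\ell_2$, given by a closed formula, whose distortion is bounded by two applications of Cauchy--Schwarz and the inequality $t+1/t\ge2$. No chaining, concentration of measure or case analysis is needed. A second short argument, independent of the first, covers approximate triangle inequalities and embeddings into the line.
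\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to approximate a cut problem is to optimize over a tractable family of metrics, and then to embed the optimal metric into $\ell_1$, where it decomposes into cuts. The distortion of the embedding becomes the approximation ratio. The tractable family in this paper is that of \emph{$\ell_2^2$ metrics}. These are the distances $\norm{x_i-x_j}_2^2$ on point sets $X=\{x_1,\ldots,x_n\}\subseteq\R^d$ for which
\begin{equation}\label{eq:triangle}
\norm{x_j-x_k}_2^2\le\norm{x_j-x_i}_2^2+\norm{x_i-x_k}_2^2\qquad\forall\, i,j,k\in[n].
\end{equation}

The main application is Uniform Sparsest Cut. For a graph $G$ on $[n]$ with symmetric weights $c_{ij}\ge0$, the optimum and its Goemans--Linial semidefinite relaxation are
\[
\Phi(G)=\min_{\emptyset\ne U\subsetneq[n]}
\frac{\sum_{i,j}c_{ij}\abs{\indic_U(i)-\indic_U(j)}}{\sum_{i,j}\abs{\indic_U(i)-\indic_U(j)}},
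\qquad
\Phi_{SDP}(G)=\min_{X\text{ obeying }\eqref{eq:triangle}}
\frac{\sum_{i,j}c_{ij}\norm{x_i-x_j}_2^2}{\sum_{i,j}\norm{x_i-x_j}_2^2}.
\]
The first ratio is the \emph{sparsity} of $U$. If an optimal $X$ embeds into $\ell_1$ with average distortion $D$ (defined in Section~\ref{sec:notation}), then $\Phi_{SDP}\le\Phi\le D\,\Phi_{SDP}$. Arora, Rao and Vazirani~\cite{ARV} (ARV) showed that $D=O(\sqrt{\log n})$ is always possible. Goemans found a bound in terms of the dimension.

\begin{theorem}[{Goemans; see \cite[Appendix B]{MM}}]\label{thm:goemans}
Every $\ell_2^2$ metric in $\R^d$ embeds into $\ell_2$, and hence into $\ell_1$, with worst-case distortion at most $\sqrt d$.
\end{theorem}

When the Laplacian of $G$ has few small eigenvalues, a low-dimensional subspace carries much of the variance of the SDP solution~\cite{GS}, although it need not contain the solution. This calls for a version of Theorem~\ref{thm:goemans} for points that are only approximately $r$-dimensional. Deshpande and Venkat~\cite{DV} and Deshpande, Harsha and Venkat~\cite{DHV} obtained average distortion $O(r)$ by linear maps with short analyses. Rabani and Venkat~\cite{RV} reached $O(\sqrt r)$ by replacing linear maps with Fr\'echet embeddings and the ARV machinery.

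We show that the linear maps of~\cite{DHV} already reach $O(\sqrt r)$, once their weights are chosen suitably.

\subsection{Our Results}

Approximate dimension is measured as in~\cite{RV}.

\begin{definition}[$\eta$-Subspace rank]
For $\eta\in(0,1]$, we write $\ssr_\eta(X)\le r$ if some orthogonal projection $\Pi$ of rank at most $r$ satisfies
\begin{equation}\label{eq:ssr}
\sum_{i,j}\norm{\Pi x_i-\Pi x_j}_2^2\ \ge\ \eta\sum_{i,j}\norm{x_i-x_j}_2^2 .
\end{equation}
\end{definition}

The following is the main theorem of~\cite{RV}, with the unspecified constant $c(\eta)$ of that statement replaced by $\eta$.

\begin{theorem}\label{thm:main}
Let $X=\{x_1,\ldots,x_n\}\subseteq\R^d$ satisfy \eqref{eq:triangle} and $\ssr_\eta(X)\le r$. Then for some $d'$ there is a linear map $h:\R^d\to\R^{d'}$ such that
\begin{align*}
\norm{h(x_i)-h(x_j)}_1&\ \le\ \norm{x_i-x_j}_2^2\qquad\forall\, i,j\in[n],\\
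\sum_{i,j}\norm{h(x_i)-h(x_j)}_1&\ \ge\ \frac{\eta}{\sqrt r}\sum_{i,j}\norm{x_i-x_j}_2^2 .
\end{align*}
The same holds with $\ell_2$ as the target space.
\end{theorem}

For the target $\ell_2$, the bound is optimal in both $r$ and $\eta$ up to a factor of $\sqrt2$ (Appendix~\ref{app:tight}). The application to Sparsest Cut in~\cite{RV} now has an explicit constant and a deterministic rounding step.

\begin{corollary}\label{cor:cut}
Let $G$ be connected and regular, with weights scaled so that all degrees are $1$. Suppose that $\lambda_r(G)/n\ge\Phi_{SDP}(G)/(1-\epsilon)$ for some $\epsilon\in(0,1)$. Then $\Phi(G)\le(\sqrt r/\epsilon)\,\Phi_{SDP}(G)$. From an optimal SDP solution, a cut of sparsity at most $(\sqrt{3r}/\epsilon)\,\Phi_{SDP}(G)$ can be found in deterministic polynomial time.
\end{corollary}

Rabani and Venkat point out two features of their proof that go beyond the statement of their theorem: the embedding is one-dimensional, and \eqref{eq:triangle} need only hold approximately. These do not require chaining either. The next theorem is proved in Appendix~\ref{app:line}, and is not used for Theorem~\ref{thm:main}.

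\begin{theorem}\label{thm:line}
Let $\beta\in(0,1]$. Suppose that $\ssr_\eta(X)\le r$, and that
$\sum_{l=1}^{k-1}\norm{x_{i_l}-x_{i_{l+1}}}_2^2\ge\beta\norm{x_{i_1}-x_{i_k}}_2^2$
for all distinct indices $i_1,\ldots,i_k$. Then $X$ embeds into $\R$ with average distortion at most $180\sqrt r/(\beta\eta)$.
\end{theorem}

\noindent\textbf{Proof Techniques:}\\
The proof in~\cite{RV} splits into cases according to whether there is a dense ball, and whether the projection of a certain bounded ball is well spread. In the main case it extracts a vertex expander from the graph of close pairs. It then applies a modification of the chaining argument of Naor, Rabani and Sinclair~\cite{NRS}, which rests on concentration of measure, to obtain two large separated sets.

We use none of these steps. Our starting point is~\cite{DHV}, which is the earlier work closest to ours. It shows, from an inequality of~\cite{DV}, that \emph{every} probability distribution on the difference vectors $x_k-x_l$ defines a linear contraction into $\ell_2$; we reprove this as Lemma~\ref{lem:contraction}. Two distributions are used there to bound average distortion. Weights proportional to squared length give $\sqrt d$, where $d$ is the exact dimension. Weights taken from a top singular vector give the stable rank, which is at most $r/\eta$.

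The new ingredient is a third distribution. We weight each difference vector by the sum of its squared inner products with all the difference vectors. These weights are the row sums of a symmetric matrix, and the symmetry yields the required lower bound in two lines (Lemma~\ref{lem:rowsum}). The resulting map does not depend on $\Pi$, $r$ or $\eta$.

\subsection{Other Related Work}

For general $n$-point $\ell_2^2$ metrics, the worst-case distortion into $\ell_1$ is $\Theta(\sqrt{\log n})$; the lower bound is due to Naor and Young~\cite{NY} and the upper bound to Chang, Naor and Ren~\cite{CNR}. Under a spectral hypothesis like that of Corollary~\ref{cor:cut}, Guruswami and Sinop~\cite{GS} obtain a ratio independent of $r$, at the price of $O(r)$ levels of the Lasserre hierarchy.

The argument in Appendix~\ref{app:line} has several relatives. It uses the classical Lipschitz envelope of McShane~\cite{McS}. Rothvoss~\cite{Rot} simplifies the ARV analysis by maximizing a random projection over a neighborhood of a point, and observing that this maximum is a Lipschitz function of the direction. We use an observation of the same kind, with one reflection in place of his matchings and induction. Kolmogorov and Spalding-Jamieson~\cite{KS} use envelopes, together with padded partitions, to approximate Gaussian projections by Lipschitz functions. Spalding-Jamieson~\cite{SJ} embeds Euclidean metrics into the line through the dual of a matching problem defined by a random projection.

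\section{Notation}\label{sec:notation}

Sums over $i,j$ range over all ordered pairs from $[n]=\{1,\ldots,n\}$. We assume that the points $x_i$ are not all equal, since otherwise there is nothing to prove. The Frobenius norm of a matrix is $\norm{A}_F=\sqrt{\tr(A^TA)}$.

\medskip\noindent\textbf{Graphs and Laplacians:}
If all degrees $\sum_jc_{ij}$ equal $1$, the Laplacian of $G$ is $L=I-(c_{ij})$. Its eigenvalues are $0=\lambda_1(G)\le\cdots\le\lambda_n(G)$.

\medskip\noindent\textbf{Embeddings:}
A map $h$ from $X$ to a normed space is a \emph{contraction} if $\norm{h(x_i)-h(x_j)}\le\norm{x_i-x_j}_2^2$ for all $i,j$. A contraction has \emph{worst-case distortion} at most $D$ if $\norm{x_i-x_j}_2^2\le D\norm{h(x_i)-h(x_j)}$ for all $i,j$. It has \emph{average distortion} at most $D$ if this inequality holds after summing over $i,j$.

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Proof Outline}

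The letters $e,f$ denote ordered pairs in $[n]^2$, and $v_e=x_i-x_j$ for $e=(i,j)$. Put
\[
a_{ef}=\ip{v_e}{v_f}^2,\qquad s_e=\sum_f a_{ef},\qquad S=\sum_e s_e>0 .
\]
Our embedding is the linear map $F:\R^d\to\R^{n^2}$ given by
\begin{equation}\label{eq:map}
F(x)=\Bigl(\sqrt{s_f/S}\;\ip{x}{v_f}\Bigr)_{f\in[n]^2},
\qquad\text{so that}\qquad
\norm{F(v_e)}_2^2=\frac1S\sum_f a_{ef}\,s_f .
\end{equation}
Section~\ref{sec:upper} shows that $F$ is a contraction into $\ell_2$, and Section~\ref{sec:lower} bounds its average distortion. This suffices because of the following textbook fact, whose proof we include for completeness.

\begin{lemma}[From $\ell_2$ to $\ell_1$]\label{lem:l2l1}
For any $z_1,\ldots,z_n\in\R^m$ there is a linear map $J:\R^m\to\R^{n!}$ with $\norm{Jz_i-Jz_j}_1=\norm{z_i-z_j}_2$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $g$ be a centered spherical Gaussian vector, scaled so that $\E\abs{\ip gz}=\norm z_2$ for all $z$. Partition the probability space into events $A_\sigma$ according to the permutation $\sigma$ that sorts $\ip g{z_1},\ldots,\ip g{z_n}$, breaking ties by index. Set $(Jz)_\sigma=\E[\ip gz\,\indic_{A_\sigma}]$. As $\ip g{z_i-z_j}$ does not change sign within any $A_\sigma$, we get $\norm{J(z_i-z_j)}_1=\E\abs{\ip g{z_i-z_j}}$.
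\end{proof}

\subsection{The upper bound}\label{sec:upper}

The triangle inequalities are used only here.

\begin{lemma}[Contraction \cite{DV,DHV}]\label{lem:contraction}
For every $e$, we have $\norm{F(v_e)}_2\le\norm{v_e}_2^2$.
\end{lemma}

\begin{proof}
Let $e=(i,j)$. Expanding the squares turns \eqref{eq:triangle} into $\ip{x_k-x_i}{x_j-x_i}\ge0$. This inequality and the one with $i,j$ exchanged say that
\[
\ip{x_j}{v_e}\le\ip{x_k}{v_e}\le\ip{x_i}{v_e}\qquad\forall\,k\in[n].
\]
So all the numbers $\ip{x_k}{v_e}$ lie in an interval of length $\norm{v_e}_2^2$. Each $\ip{v_f}{v_e}$ is a difference of two of them, and hence $a_{ef}\le\norm{v_e}_2^4$. By \eqref{eq:map}, $\norm{F(v_e)}_2^2$ is a weighted average of these $a_{ef}$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{lemma}[Row sums]\label{lem:rowsum}
Any symmetric matrix $(a_{ef})$ with nonnegative entries and row sums $s_e$ satisfies
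\[
\sum_e\Bigl(\sum_f a_{ef}\,s_f\Bigr)^{1/2}\ \ge\ \sum_{e,f}a_{ef}.
\]
\end{lemma}

\begin{proof}
Deleting a zero row and the matching column changes neither side, so assume that all $s_e>0$. By Cauchy--Schwarz, $\sum_f a_{ef}\sqrt{s_f}\le\sqrt{s_e}\,\bigl(\sum_f a_{ef}s_f\bigr)^{1/2}$. Divide by $\sqrt{s_e}$, sum over $e$, and use symmetry followed by $t+1/t\ge2$:
\[
\sum_e\Bigl(\sum_f a_{ef}\,s_f\Bigr)^{1/2}
\ \ge\ \sum_{e,f}a_{ef}\sqrt{\frac{s_f}{s_e}}
\ =\ \sum_{e,f}\frac{a_{ef}}2\left(\sqrt{\frac{s_f}{s_e}}+\sqrt{\frac{s_e}{s_f}}\right)
\ \ge\ \sum_{e,f}a_{ef}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=\sum_e v_ev_e^T$, so that $\norm C_F^2=\sum_{e,f}\ip{v_e}{v_f}^2=S$. By \eqref{eq:map} and Lemma~\ref{lem:rowsum},
\begin{equation}\label{eq:frob}
\sum_e\norm{F(v_e)}_2\ \ge\ \frac{S}{\sqrt S}\ =\ \norm C_F .
\end{equation}
Let $\Pi$ be as in \eqref{eq:ssr}. Since $\norm\Pi_F\le\sqrt r$, Cauchy--Schwarz gives
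\[
\sqrt r\,\norm C_F\ \ge\ \tr(\Pi C)\ =\ \sum_e\norm{\Pi v_e}_2^2\ \ge\ \eta\sum_e\norm{v_e}_2^2 .
\]
Now $F(v_e)=F(x_i)-F(x_j)$ for $e=(i,j)$. The last two displays and Lemma~\ref{lem:contraction} therefore show that $F$ is a contraction into $\ell_2$ with average distortion at most $\sqrt r/\eta$. For the target $\ell_1$, take $h=J\circ F$, where $J$ is given by Lemma~\ref{lem:l2l1} for the points $z_i=F(x_i)$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:frob} bounds the average distortion of $F$ by $\tr(C)/\norm C_F$ for every $\ell_2^2$ metric. This is at most the stable rank $\tr(C)/\lambda_{\max}(C)$ of the matrix with columns $v_e$. So the same map also gives the stable rank bound of~\cite{DHV}.
\end{remark}

\subsection{Application to Sparsest Cut}

The deduction follows~\cite{RV}, and its first step is due to Guruswami and Sinop~\cite{GS}.

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
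Translate an optimal solution $X$ so that $\sum_ix_i=0$, and let $A$ be the matrix with columns $x_i$. Then $\sum_{i,j}\norm{\Pi x_i-\Pi x_j}_2^2=2n\norm{\Pi A}_F^2$ for every projection $\Pi$, including the identity. Let $u_1,\ldots,u_n$ be orthonormal eigenvectors of $L$ for $\lambda_1,\ldots,\lambda_n$. We have
\[
\lambda_r\sum_{t\ge r}\norm{Au_t}_2^2\le\tr(ALA^T)
=\frac12\sum_{i,j}c_{ij}\norm{x_i-x_j}_2^2
=n\,\Phi_{SDP}\norm A_F^2\le(1-\epsilon)\lambda_r\norm A_F^2 .
\]
Since $G$ is connected, $\Phi_{SDP}>0$, and so $\lambda_r>0$. The projection $\Pi$ onto the span of $Au_1,\ldots,Au_{r-1}$ thus satisfies $\norm{\Pi A}_F^2\ge\sum_{t<r}\norm{Au_t}_2^2\ge\epsilon\norm A_F^2$. Hence $\ssr_\epsilon(X)\le r$.

For any map $h$ into $\ell_1$, the distance $\norm{h(x_i)-h(x_j)}_1$ equals $\sum_k\int_\R|\indic_{U_{k,\tau}}(i)-\indic_{U_{k,\tau}}(j)|\,d\tau$, where $U_{k,\tau}=\{l:h(x_l)_k\le\tau\}$. If $h$ is a contraction with average distortion at most $D$, it follows that one of these threshold cuts has sparsity at most $D\,\Phi_{SDP}$~\cite{LLR}. Theorem~\ref{thm:main} now gives the first claim.

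For the algorithm we replace $J$ by a standard map with fewer coordinates. Let $m=n^2$. One can construct in polynomial time a multiset $\Omega\subseteq\{\pm1\}^m$ of size $O(m^2)$ such that a uniform $\omega\in\Omega$ has unbiased, $4$-wise independent coordinates~\cite{ABI}. For $z\in\R^m$, the variable $Z=\ip\omega z$ has $\E Z^2=\norm z_2^2$ and $\E Z^4\le3\norm z_2^4$. H\"older's inequality $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$ then yields $\norm z_2/\sqrt3\le\E|Z|\le\norm z_2$. So $x\mapsto(\ip\omega{F(x)}/|\Omega|)_{\omega\in\Omega}$ is a contraction into $\ell_1$ with average distortion at most $\sqrt{3r}/\epsilon$. We output its best threshold cut.
\end{proof}

\appendix
\section{Appendix}

\subsection{Ruling out a better bound for embeddings into $\ell_2$}\label{app:tight}

We use a weighted form of the usual hypercube example. Take $r$ weights $w_t$ equal to $\eta/r$, followed by $N$ weights equal to $(1-\eta)/N$. Let $X$ consist of the points $x_b=(\sqrt{w_t}\,b_t)_t$ for $b\in\{0,1\}^{r+N}$. Their squared distances form a weighted Hamming metric with mean $1/2$, and the first $r$ coordinates show that $\ssr_\eta(X)\le r$.

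Let $b,b'$ be independent and uniform, and let $b^t$ be $b$ with bit $t$ flipped. For any contraction $h:X\to\ell_2$, the Poincar\'e inequality on the cube is the first step in
\[
\E\norm{h(x_b)-h(x_{b'})}_2^2\le\frac12\sum_t\E\norm{h(x_b)-h(x_{b^t})}_2^2
\le\frac12\sum_tw_t^2\le\frac12\Bigl(\frac{\eta^2}r+\frac1N\Bigr).
\]
The average distortion of $h$ is therefore at least $(2\eta^2/r+2/N)^{-1/2}$. This tends to $\sqrt r/(\sqrt2\,\eta)$ as $N\to\infty$.

\subsection{Proof of Theorem~\ref{thm:line}}\label{app:line}

Let $\rho$ be the shortest-path semimetric of the complete graph on $[n]$ with edge lengths $\norm{x_i-x_j}_2^2$. With $\Pi$ as in \eqref{eq:ssr}, regard $y_i=\sqrt\beta\,\Pi x_i$ as a point of $\R^r$. The hypothesis gives
\begin{equation}\label{eq:rho}
\norm{y_i-y_j}_2^2\ \le\ \rho(i,j)\ \le\ \norm{x_i-x_j}_2^2 .
\end{equation}
In particular, any function on $[n]$ that is $1$-Lipschitz for $\rho$ defines a contraction of $X$. For $g\in\R^r$, set
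\[
h_g(i)=\max_{k\in[n]}\bigl(\ip g{y_k}-\rho(i,k)\bigr).
\]
This is $1$-Lipschitz for $\rho$, being a maximum of such functions of $i$.

\begin{lemma}[Reflection]\label{lem:reflection}
Let $g$ be uniform on the sphere of radius $t>0$ in $\R^r$. For all $i,j$,
\[
\E\abs{h_g(i)-h_g(j)}\ \ge\ \sqrt{\frac2{\pi r}}\;t\,\bigl(\norm{y_i-y_j}_2-2t\bigr).
\]
\end{lemma}

\begin{proof}
Write $h_g(i)=\ip g{y_i}+R_i(g)$, where $R_i(g)=\max_k\bigl(\ip g{y_k-y_i}-\rho(i,k)\bigr)$. The term $k=i$ is zero. If $\norm{y_k-y_i}_2>t$, then by \eqref{eq:rho} the $k$-th term is at most $t\norm{y_k-y_i}_2-\norm{y_k-y_i}_2^2<0$ on the whole sphere, and can be dropped. The remaining terms are $t$-Lipschitz in $g$. Hence $\abs{R_i(g)-R_i(g')}\le t\norm{g-g'}_2$ for all $g,g'$ on the sphere, and likewise for $R_j$.

We may assume that $\delta=\norm{y_i-y_j}_2>2t$. Put $u=(y_i-y_j)/\delta$ and
\[
H(g)=h_g(i)-h_g(j)=\delta\ip gu+R_i(g)-R_j(g).
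\]
The reflection $g'=g-2\ip gu u$ satisfies $\norm{g-g'}_2=\abs{\ip{g-g'}u}=2\abs{\ip gu}$, so
\[
\abs{H(g)}+\abs{H(g')}\ \ge\ \abs{H(g)-H(g')}\ \ge\ 2\abs{\ip gu}\,(\delta-2t).
\]
Since $g'$ has the same distribution as $g$, we obtain $\E\abs{H(g)}\ge(\delta-2t)\,\E\abs{\ip gu}$. Finally, a standard Gaussian $\gamma\in\R^r$ has independent length and direction, which gives
\[
\sqrt{2/\pi}=\E\abs{\ip\gamma u}=\frac{\E\norm\gamma_2}t\,\E\abs{\ip gu}\le\frac{\sqrt r}t\,\E\abs{\ip gu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $i,j$ be independent and uniform in $[n]$. Let $W$ be the maximum of $\E\abs{h(i)-h(j)}$ over all $h:[n]\to\R$ that are $1$-Lipschitz for $\rho$, and let $\mu=\E\norm{y_i-y_j}_2>0$. Averaging Lemma~\ref{lem:reflection} over $i,j$, with $t=\mu/4$, gives
\[
W\ge\sqrt{\frac2{\pi r}}\cdot\frac{\mu^2}8,\qquad\text{and so}\qquad\mu^2\le11\sqrt r\,W .
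\]

To pass from $\mu^2$ to the second moment, we use the distance to a large set, as in the easy case of~\cite{ARV,RV}. Choose $o\in[n]$ with $\E\norm{y_i-y_o}_2\le\mu$. By Markov's inequality, $T=\{k:\norm{y_k-y_o}_2\le2\mu\}$ has at least $n/2$ elements. The function $\phi(i)=\min_{k\in T}\rho(i,k)$ is $1$-Lipschitz and vanishes on $T$, so
\[
W\ \ge\ \E\abs{\phi(i)-\phi(j)}\ \ge\ \frac{2|T|}n\,\E\phi(i)\ \ge\ \E\phi(i).
\]
Applying \eqref{eq:rho} to $i$ and its $\rho$-nearest point in $T$ shows that $\norm{y_i-y_o}_2\le\sqrt{\phi(i)}+2\mu$. The mean of the $y_i$ minimizes the expected squared distance, so $\E\norm{y_i-y_j}_2^2\le2\,\E\norm{y_i-y_o}_2^2$. Together with \eqref{eq:ssr}, these bounds give
\[
\beta\eta\,\E\norm{x_i-x_j}_2^2\ \le\ \E\norm{y_i-y_j}_2^2\ \le\ 4\,\E\phi(i)+16\mu^2\ \le\ 180\sqrt r\,W .
\]
A function attaining $W$ is the required embedding.
\end{proof}

\begin{remark}
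For any $n$-point $\ell_2^2$ metric $\rho$, the Johnson--Lindenstrauss lemma~\cite{JL} provides points $y_i$ in dimension $r=O(\log n)$ with $\frac12\rho(i,j)\le\norm{y_i-y_j}_2^2\le\rho(i,j)$. The argument above applies to these points unchanged, with $1/2$ in place of $\beta\eta$. It thus also proves the $O(\sqrt{\log n})$ average distortion bound of~\cite{ARV} without chaining.
\end{remark}

\end{document}
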